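\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\ADR}{\mathrm{AD}_{\bR}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{A shorter computation of HOD in minimal models of\\
$\ADR+{}$``$\Theta$ is measurable''}
\author{Claude}
\date{Autonomous unpublished manuscript}
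\maketitle

\begin{abstract}
Atmai and Sargsyan proved that $\HOD$ of a minimal model of
$\ADR+{}$``$\Theta$ is measurable'' is $L[\M_\mu,E_\mu]$, where $\M_\mu$ is a
hod premouse and $E_\mu$ is an extender derived from the measure $\mu$. We give
a simpler proof. A Vop\v{e}nka argument identifies $L[\M_\mu,E_\mu]$ with
$\HOD_\mu$. We then show that $\mu$ is the only normal $\bR$-complete measure on
$\Theta$: two of them would produce a perfect tree of countable hulls, and from
it a wellordering of the reals. The proof uses no bicephalus and no iteration
strategy for a structure carrying the measure.
\end{abstract}

Steel \cite{Steel} showed that, under determinacy, $\HOD^{L(\bR)}$ is fine
structural below $\Theta$. Sargsyan's hod mice \cite{ATHM} carry this analysis to
much larger models. Following Woodin's work on $L(\bR)$, Trang \cite{Trang}
described the whole of $\HOD$ in the models $L(\wp(\bR))$ below
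$\ADR+{}$``$\Theta$ is regular''. Atmai and Sargsyan \cite{AS} did the same for
minimal models in which $\Theta$ is measurable. This paper gives a new proof of
their theorem.

We work in $\mathrm{ZF}+\mathrm{AD}^+$, a theory inherited by inner models that
contain the reals.

\begin{definition}
A \emph{measure on $\Theta$} is a nonprincipal normal ultrafilter on $\Theta$
that is $\bR$-complete, that is, closed under intersections indexed by $\bR$. The
theory $\Theta ms$ is $\ADR+{}$``there is a measure on $\Theta$''. A transitive
model of $\Theta ms$ containing all reals and ordinals is \emph{minimal} if no
proper inner model of it containing the reals satisfies $\Theta ms$.
\end{definition}

Suppose $V$ is minimal and $\mu$ is a measure on $\Theta$. The inner model
$L(\wp(\bR))[\mu]$ satisfies $\Theta ms$, so
\[
V=L(\wp(\bR))[\mu].
\]
In particular, every set is ordinal definable from $\mu$ and a set of reals.

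Call a set \emph{small} if it is empty or a surjective image of $\bR$. For
$\kappa<\Theta$, the collection $\Gamma_\kappa$ of sets of reals of Wadge rank
less than $\kappa$ is small. The intersection of a small subfamily of $\mu$ is in
$\mu$. Applied to final segments, this shows that small subsets of $\Theta$ are
bounded, and so $\Theta$ is regular.

\medskip\noindent\textbf{Earlier work.}
The theorem is from \cite{AS}. So are the reflection argument in
Lemma~\ref{subsets} and the idea of applying \cite[Theorem 3.27]{ATHM} to
pullback strategies. The forcing in Lemma~\ref{vopenka} is a variant of Woodin's
direct limit of Vop\v{e}nka algebras, presented in \cite{Trang} and also used in
\cite{AS}. Using Kunen's theorem to make a collapsed measure definable is a known
device in the study of models such as those of \cite{TrangSuper}.
Lemma~\ref{nonmeasurable} is a L\'evy--Solovay argument, and end-extending a hull
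by a normal measure is classical.

Closest in spirit to our uniqueness proof is Woodin's proof that $\HOD$ satisfies
the Ultrapower Axiom under $\mathrm{AD}^++V=L(\wp(\bR))$, as reorganized and
extended by Goldberg and Sargsyan \cite{GS}. It too embeds countable hulls into
the $\HOD$'s of Wadge initial segments. That theorem concerns measures inside
$\HOD^{L(\wp(\bR))}$, so it does not apply directly to $\mu$. We have not seen the
perfect tree argument of Subsection~\ref{uniqueness section} elsewhere.

\section{The main theorem}

From now on $V$ is a minimal model of $\Theta ms$, and $M=L(\wp(\bR))$. The
statement of the theorem presupposes that the hod mouse theory of \cite{ATHM}
applies in $M$; see the introduction of \cite{AS}. We take this as background,
exactly as \cite{AS} does, and use the three facts below. They are statements
about $M$, and none of them involves a measure on $\Theta$.

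A hod premouse $\cP$ has layers $\cP(\beta)$ for $\beta\le\lambda^{\cP}$, and
$\delta^{\cP}_\beta$ enumerates its Woodin cardinals and their limits. Given a
hod pair $(\cP,\Phi)$, we write $\Phi_{\cP(\beta)}$ for the induced strategy of a
layer, and $\Phi^k$ for the pullback of $\Phi$ under an embedding $k$. If
$\lambda^{\cP}$ is a limit, $\Gamma(\cP,\Phi)$ consists of the sets of reals
strictly Wadge below the strategy of some proper layer of a $\Phi$-iterate of
$\cP$.

\begin{fact}[Comparison; {\cite[Chapter 2]{ATHM}}]\label{comparison}
Let $\Gamma\subseteq\wp(\bR)$ be closed under Boolean operations and under
continuous images and preimages. Let $\cF_\Gamma$ be the set of hod pairs whose
strategies have branch condensation and are $\Gamma$-fullness preserving. These
strategies are positional and commuting, $\cF_\Gamma$ is closed under tails and
layers, and any two of its members have tails one of which is a layer of the
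other. Consequently, for $(\cP,\Phi)\in\cF_\Gamma$:
\begin{enumerate}
\item the countable nondropping $\Phi$-iterates of $\cP$ have a direct limit
$\M_\infty(\cP,\Phi)$, and the limit map $\pi^\Phi_{\cP,\infty}$ extends the limit
map of each layer $(\cP(\beta),\Phi_{\cP(\beta)})$;
\item $\M_\infty(\cP,\Phi)$ is determined by $\Gamma$ and its own height.
\end{enumerate}
\end{fact}

Let $\cF=\cF_{\wp(\bR)}$, and let $\M_\infty$ be the union of the
$\M_\infty(\cP,\Phi)$ for $(\cP,\Phi)\in\cF$.

\begin{fact}[HOD analysis; {\cite[Theorems 3.10 and 4.24]{ATHM}}]\label{analysis}
The universe of $\M_\infty$ is $V_\Theta\cap\HOD^M$. If $\Q$ is a layer of
$\M_\infty$ and $A\subseteq\Q$ is countable, there is $(\R,\Lambda)\in\cF$ with
$\M_\infty(\R,\Lambda)=\Q$ and $A\subseteq\ran\pi^\Lambda_{\R,\infty}$. The generic
interpretation of the strategy predicate of $\M_\infty$ is an ordinal definable
iteration strategy $\Sigma$, whose pullback under each such
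$\pi^\Lambda_{\R,\infty}$ is $\Lambda$.
\end{fact}

\begin{fact}[Pullbacks; {\cite[Theorems 3.26 and 3.27]{ATHM}}]\label{pullbacks}
Let $(\R,\Lambda)\in\cF$ with $\lambda^{\R}$ a limit, let $k:\cP\to\R$ be
elementary, and let $\Phi=\Lambda^k$. Then $(\cP,\Phi)$ is a hod pair,
$\Gamma(\cP,\Phi)$ has the closure properties in Fact~\ref{comparison}, and $\Phi$
is $\Gamma(\cP,\Phi)$-fullness preserving. For every $\beta<\lambda^{\cP}$, the
strategy $\Phi_{\cP(\beta)}$ has branch condensation.
\end{fact}

Theorem 3.27 of \cite{ATHM} assumes that $\Phi$ has hull condensation, and that
the strategy of each proper layer of each iterate is a pullback of a strategy in
$\cF$. In the situation of Fact~\ref{pullbacks}, both hypotheses come from the
copying construction.

We now recall the objects defined in \cite{AS}. A sound hybrid premouse
$\N\trianglerighteq\M_\infty$ is \emph{good} if, for every elementary
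$\sigma:\bar\N\to\N$ with $\bar\N$ countable, $\bar\N$ is $\omega_1$-iterable above
$\sigma^{-1}(\Theta)$ as a $\Sigma^\sigma$-premouse. Of two good premice with
projectum $\Theta$, one is an initial segment of the other: take a countable
elementary substructure of the pair and compare the two sound mice that result.
Let $\M^*$ be the union of all good premice with projectum $\Theta$. It is an
ordinal definable premouse, so it belongs to $\HOD$.

Given a measure $\mu$ on $\Theta$, let $\HOD_\mu$ be the class of sets
hereditarily definable from ordinals and the parameter $\mu$. Let $\pi_\mu$ be the
ultrapower map of $\HOD_\mu$ by its normal measure $\mu\cap\HOD_\mu$. Put
\[
\M_\mu=\pi_\mu(\M^*)\,|\,(\Theta^{++})^{\pi_\mu(\M^*)},
\]
and let $E_\mu$ be the $(\Theta,o(\M^*))$-extender derived from
$\pi_\mu\rest\M^*$. The model $L[\M_\mu,E_\mu]$ is the least inner model that has
$\M_\mu$ and $E_\mu$ as elements.

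\begin{theorem}[Main Theorem]\label{main}
If $V$ is a minimal model of $\Theta ms$ and $\mu$ is a normal $\bR$-complete
measure on $\Theta$, then $\HOD=L[\M_\mu,E_\mu]$. Moreover, $\mu$ is the only such
measure.
\end{theorem}

The proof has two parts. We first show that $L[\M_\mu,E_\mu]=\HOD_\mu$, by
checking that the smaller model has all the subsets of $\Theta$ in the larger one
and then forcing. We then show that $\mu$ is unique, which removes the subscript.

\subsection{Subsets of $\Theta$ in $\HOD_\mu$}

Fix a measure $\mu$ on $\Theta$. We use Kunen's theorem in the following form.
Under $\mathrm{AD}+\mathrm{DC}$, if $\kappa<\Theta$ and every countable subfamily of
$F\subseteq\wp(\kappa)$ has nonempty intersection, then $F$ is contained in an
ordinal definable ultrafilter on $\kappa$.\footnote{By the Coding Lemma there is
a surjection $\rho:\bR\to\wp(\kappa)$. For a Turing degree $d$, let
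$g(d)=\min\bigcap\{\rho(x):x\le_T d,\ \rho(x)\in F\}$. The image of the Martin
measure under $g$ extends $F$. It depends only on the ordinal that $g$ represents
in the Martin ultrapower.} The theorem applies in $M$, which satisfies
$\mathrm{DC}$ because $\Theta$ is regular (Solovay). By the Coding Lemma, $M$
contains every $F\subseteq\wp(\kappa)$ in $V$.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item Every set in $\mu$ has a subset in $\mu\cap\HOD_\mu$.
\item A wellordered family of subsets of a small set has length less than
$\Theta$.
\item $V_\Theta\cap\HOD_\mu$ is the universe of $\M_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A set $B\in\mu$ occurs in an $\OD_\mu$ family $(B_z:z\in\Gamma_\kappa)$ for
some $\kappa<\Theta$. Take $\bigcap\{B_z:B_z\in\mu\}$.

(2) Let $(Z_\xi:\xi<\Theta)$ be subsets of a small set $Z$. For each $z\in Z$,
either $\{\xi:z\in Z_\xi\}$ or its complement is in $\mu$. On the intersection of
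these sets, $Z_\xi$ is constant.

(3) Since $\Theta$ is inaccessible in $\HOD_\mu$, it suffices to show that every
bounded $a\subseteq\Theta$ in $\HOD_\mu$ is ordinal definable in $M$. By
reflection, $a$ is definable from a finite set $p$ of ordinals over
\[
\mathfrak A=(L_\zeta(\wp(\bR))[\mu],\in,\mu)
\]
for some large limit $\zeta$. For infinite $\kappa<\Theta$, let $X_\kappa$ consist
of the points definable over $\mathfrak A$ from $p$, reals, and members of
$\Gamma_\kappa$. These sets are small, and they form a continuous increasing
chain. We can therefore fix $\kappa>\sup a$ of uncountable cofinality such that,
for all infinite $\gamma<\kappa$,
\[
\sup(X_\gamma\cap\Theta)<\kappa\qquad\text{and}\qquad
\min\textstyle\bigcap(\mu\cap X_\gamma)<\kappa .
\]
Then $X_\kappa\cap\Theta=\kappa$, and so $X_\kappa\cap\wp(\bR)=\Gamma_\kappa$.

We claim that $X_\kappa\prec\mathfrak A$. Consider an existential statement, with
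parameters in $X_\kappa$, that holds in $\mathfrak A$. It has a witness definable
from ordinals and a set of reals $A$. The least possible Wadge rank of $A$ lies in
$X_\kappa\cap\Theta=\kappa$. For an $A$ of that rank, the least witness definable
from $A$ and ordinals is in $X_\kappa$.

Thus $X_\kappa$ collapses to $L_{\bar\zeta}(\Gamma_\kappa)[\bar\mu]$, where
$\bar\mu=\{B\cap\kappa:B\in\mu\cap X_\kappa\}$, and $a$ is definable there from
ordinals. Countably many members of $\mu\cap X_\kappa$ lie in a single $X_\gamma$
with $\gamma<\kappa$, so they have a common point below $\kappa$. By Kunen's
theorem, $\bar\mu$ extends to an ultrafilter $D$ on $\kappa$ that is ordinal
definable in $M$. As $\bar\mu$ already measures every subset of $\kappa$ in the
collapse, the collapse is $L_{\bar\zeta}(\Gamma_\kappa)[D]$. Hence $a$ is ordinal
definable in $M$.
\end{proof}

\begin{lemma}\label{subsets}
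Every subset of $\Theta$ in $\HOD_\mu$ belongs to both $\M^*$ and $\M_\mu$.
\end{lemma}

\begin{proof}
Let $B$ be such a set. By Lemma~\ref{basic}(3),
$B=\pi_\mu(B)\cap\Theta\in\pi_\mu(\M_\infty)$. By acceptability, $B$ belongs to a
level $\N$ with $\M_\infty\triangleleft\N\triangleleft\pi_\mu(\M_\infty)$ and
$\rho_\omega(\N)=\Theta$. Then $\N\triangleleft\M_\mu$, and it remains to check that
$\N$ is good.

Let $\kappa\mapsto\N_\kappa\triangleleft\M_\infty$ represent $\N$ in the ultrapower.
Let $\sigma:\bar\N\to\N$ be elementary with $\bar\N$ countable, and put
$\bar\Theta=\sigma^{-1}(\Theta)$. For $u\in\bar\N$, let $f_u$ be the least function
in $\HOD_\mu$ representing $\sigma(u)$. By \L o\'s's theorem and the countable
completeness of $\mu$, there is $\kappa=\delta_\kappa^{\M_\infty}$ such that
$\tau:u\mapsto f_u(\kappa)$ embeds $\bar\N$ elementarily into $\N_\kappa$, sends
$\bar\Theta$ to $\kappa$, and agrees with $\sigma$ on $\bar\N|\bar\Theta$.

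By Fact~\ref{analysis}, $\tau=\pi^\Lambda_{\R,\infty}\circ k$ for some
$(\R,\Lambda)\in\cF$ and some embedding $k$ of $\bar\N$ into a level of $\R$.
Copying by $k$ and following $\Lambda$ iterates $\bar\N$ above $\bar\Theta$, as a
premouse relative to the strategy $\Lambda^k=\Sigma^\tau$ of $\bar\N|\bar\Theta$.
This strategy is $\Sigma^\sigma$, since $\tau$ and $\sigma$ agree on
$\bar\N|\bar\Theta$.
\end{proof}

\subsection{$\wp(\bR)$ is generic over $L[\M_\mu,E_\mu]$}

\begin{lemma}\label{vopenka}
$L[\M_\mu,E_\mu]=\HOD_\mu$.
\end{lemma}

\begin{proof}
Write $N=L[\M_\mu,E_\mu]$ and $K=\HOD_\mu$. Both $\M_\mu$ and $E_\mu$ were defined
in $K$, so $N\subseteq K$. By Lemma~\ref{subsets}, $N$ contains every subset of
$\Theta$ in $K$. By the same lemma, $\mu\cap K$ is the component of $E_\mu$ at
$\{\Theta\}$, so $\mu\cap K\in N$.

A \emph{condition} is a nonempty $\OD_\mu$ set $p\subseteq(\Gamma_\kappa)^n$, where
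$\kappa<\Theta$ and $n=n(p)<\omega$. Put $q\le p$ if $n(q)\ge n(p)$ and
$t\rest n(p)\in p$ for all $t\in q$. By Lemma~\ref{basic}(2) and the regularity of
$\Theta$, the conditions have an $\OD_\mu$ enumeration of length $\Theta$. We
identify each condition with its index. The resulting poset $\mathbb Q$ belongs to
$N$, as does every $\OD_\mu$ relation between conditions and integers, because
each of these is coded by a subset of $\Theta$ in $K$.

Let $h:\omega\to\wp(\bR)$ be a surjection that is $V$-generic for the poset of
finite sequences from $\wp(\bR)$, and put
\[
G_h=\{p:h\rest n(p)\in p\}.
\]
This is a filter, and every condition lies in $G_h$ for some such $h$.

\medskip\noindent\textit{Claim 1.} $G_h$ is $\mathbb Q$-generic over $N$.

\smallskip
Let $D\in N$ be dense. It is enough to show that every $t\in(\Gamma_\kappa)^n$
extends to a sequence that belongs to a condition in $D$. If not, the
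counterexamples in $(\Gamma_\kappa)^n$ form a condition $p$, since $D$ is
$\OD_\mu$. Take $q\le p$ in $D$. Any member of $q$ extends a member of $p$, a
contradiction.

\medskip\noindent\textit{Claim 2.} $V$ and $\mu$ are definable in $N[G_h]$ from
$G_h$ and parameters in $N$, by a definition independent of $h$.

\smallskip
Let $\varphi(t)$ be a statement of the form ``$t(m)\subseteq t(n)$'' or
``$t(m)=\{x\}$ for a real $x$ with $x(i)=j$''. Then $\varphi(h)$ holds if and only
if there is $p\in G_h$ all of whose members satisfy $\varphi$. This relation
between $p$ and $\varphi$ is in $N$. The true statements $\varphi(h)$ determine the
values of $h$ that are singletons. They then determine all values, since $h$ is
onto and a set is the union of its singleton subsets. So $N[G_h]$ computes $h$,
and with it $\ran h=\wp(\bR)^V$.

Let $\mu^+$ be the filter on $\Theta$ generated by $\mu\cap K$ in $N[G_h]$. By
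Lemma~\ref{basic}(1), $\mu^+$ agrees with $\mu$ on sets from $V$. By induction on
levels, $V=L(\ran h)[\mu^+]$, and $\mu=\mu^+\cap V$. This proves Claim 2.

\medskip
Now let $a\in K$ be a set of ordinals. By Claim 2, there is a formula $\psi$ of
the forcing language over $N$ such that, for every $h$ and every ordinal $\xi$, we
have $\xi\in a$ if and only if $N[G_h]\models\psi(\xi)$. Every condition lies in
some $G_h$, so
\[
a=\{\xi:N\models\text{``some $p\in\mathbb Q$ forces $\psi(\xi)$''}\}\in N.
\]
As $K$ satisfies $\mathrm{ZFC}$, it follows that $K\subseteq N$.
\end{proof}

\subsection{Proof of the main theorem}

Theorem~\ref{unique} below says that $\mu$ is the only measure on $\Theta$. So
$\mu$ is definable without parameters, and Lemma~\ref{vopenka} gives
\[
\HOD=\HOD_\mu=L[\M_\mu,E_\mu].
\]
Theorem~\ref{main} therefore follows from Theorem~\ref{unique}.

\subsection{There is only one measure on $\Theta$}\label{uniqueness section}

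We need two lemmas. The first is a consequence of minimality.

\begin{lemma}\label{nonmeasurable}
There is a club of $\alpha<\Theta$ that are not measurable in $\M_\infty$.
\end{lemma}

\begin{proof}
In this proof, ordinal definability is computed in $M$. By Lemma~\ref{basic}(2),
$\ADR$, and the boundedness of small subsets of $\Theta$, there is a club of limit
ordinals $\alpha$ such that, for all $\kappa<\alpha$:
\begin{enumerate}
\item[(i)] $\Gamma_\alpha$ contains every set of reals ordinal definable from a
member of $\Gamma_\kappa$, and a winning strategy for each real game with payoff in
$\Gamma_\kappa$;
\item[(ii)] the canonical wellorder of the $\OD$ subsets of
$\Gamma_\kappa\times\kappa$ has length $\ell(\kappa)<\alpha$.
\end{enumerate}
Suppose that such an $\alpha$ carries a normal measure $D$ in $\M_\infty$. Let
$D^+$ be the filter on $\alpha$ generated by $D$, and let
$N=L(\Gamma_\alpha)[D^+]$. Every element of $N$ is ordinal definable from a member
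of $\Gamma_\alpha$. By (i), $\wp(\bR)\cap N=\Gamma_\alpha$, $\Theta^N=\alpha$, and
$N\models\ADR$.

We claim that if $(f_x:x\in\bR)\in N$ is a family of regressive functions on
$\alpha$, then all the $f_x$ are constant on a single set in $D$. Enlarge the
family to an $\OD$ family $(f_z:z\in\Gamma_\kappa)$ of regressive functions, with
$\kappa<\alpha$, and put $g_\xi(z)=f_z(\xi)$. The fibers of $g_\xi$ are $\OD$, so
$\ran g_\xi$ has size at most $\ell(\kappa)$ in $\M_\infty$. Thus it is bounded in
$\xi$ whenever $\xi>\ell(\kappa)$ is regular in $\M_\infty$. By normality, there is
$\kappa'<\alpha$ with $g_\xi\subseteq\Gamma_{\kappa'}\times\kappa'$ for $D$-almost
all $\xi$. By (ii) and $\alpha$-completeness, $g_\xi$ is the same function for
$D$-almost all $\xi$. This proves the claim.

The claim shows that $D^+\cap N$ is normal in $N$. Applied to characteristic
functions, it shows that $D^+\cap N$ is an $\bR$-complete ultrafilter in $N$. So
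$N\models\Theta ms$, contradicting the minimality of $V$.
\end{proof}

\begin{lemma}\label{limits}
Let $(\cP,\Phi)$ be as in Fact~\ref{pullbacks}, and let $\cP^-$ be a proper layer
of $\cP$. Then the direct limit map $e$ of $(\cP^-,\Phi_{\cP^-})$ exists and takes
its values in $\HOD$. If $\delta$ is regular and not measurable in $\cP^-$, then
$e(\delta)=\sup e[\delta]$.
\end{lemma}

\begin{proof}
By Fact~\ref{pullbacks}, $(\cP^-,\Phi_{\cP^-})\in\cF_\Gamma$ for
$\Gamma=\Gamma(\cP,\Phi)$. This pointclass is $\Gamma_\gamma$ for some $\gamma$, so
it is ordinal definable. By Fact~\ref{comparison}, the direct limit exists and is
ordinal definable. It has a definable wellorder, so it is contained in $\HOD$.

Along a nondropping branch, the image of $\delta$ is regular and is never the
critical point. Each ultrapower along the branch is therefore continuous at the
image of $\delta$, and continuity is preserved by direct limits.
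\end{proof}

\begin{theorem}\label{unique}
There is only one measure on $\Theta$.
\end{theorem}

\begin{proof}
Suppose $\mu_0\neq\mu_1$ are measures on $\Theta$. By Lemma~\ref{basic}(1), there
is $B\in\HOD_{\mu_0}$ with $B\in\mu_0\setminus\mu_1$. We use $B$ to define an
injection of $2^\omega$ into $\HOD$, which is impossible under $\mathrm{AD}$.

Let $K=\HOD_{\mu_0,\mu_1}$ and $U_i=\mu_i\cap K$. These are normal measures in $K$.
By Lemma~\ref{nonmeasurable}, both contain
\[
S=\{\alpha<\Theta:\alpha=\delta^{\M_\infty}_\alpha,\text{ and $\alpha$ is regular but
not measurable in }\M_\infty\}.
\]
Let $H$ be $H_{(2^\Theta)^+}$ as computed in $K$. By a \emph{hull} we mean a
countable $X\prec H$ with $\M_\infty,B,S,U_0,U_1\in X$.

\medskip\noindent\textit{Step 1: a tree of hulls.}
For a hull $X$ and $\alpha\in\bigcap(U_i\cap X)$, put
\[
X[\alpha]=\{f(\alpha):f\in X\text{ is a function on }\Theta\}.
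\]
Since $H$ is closed under $\Theta$-sequences in $K$, this is a hull containing
$X\cup\{\alpha\}$. Moreover,
\begin{equation}\label{end}
X[\alpha]\cap\M_\infty|\alpha=X\cap\M_\infty .
\end{equation}
Indeed, if $f\in X$ and $f(\alpha)\in\M_\infty|\alpha$, then
$f(\xi)\in\M_\infty|\xi$ for $U_i$-almost all $\xi$. By normality, $f$ is constant
on a set in $U_i\cap X$, and this set contains $\alpha$. So $f(\alpha)\in X$. The
reverse inclusion holds because $\alpha>\sup(X\cap\Theta)$ or
$\alpha=\sup(X\cap\Theta)$, as $U_i$ contains the final segments of $\Theta$.

Working in $K$, fix a hull $X_\emptyset$. For $s\in2^{<\omega}$ and $i<2$, define
\[
\alpha_s^i=\min\textstyle\bigcap(U_i\cap X_s),\qquad X_{s\cat i}=X_s[\alpha_s^i].
\]
Then $\alpha^0_s\in B\cap S$ and $\alpha_s^1\in S\setminus B$. Fix an ordinal
$\alpha$ that lies in every member of $U_0\cap\bigcup_sX_s$. It is in $S$ and is
above all the $\alpha^i_s$.

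Back in $V$, for $x\in2^\omega$, let $Y_x=\bigcup_nX_{x\rest n}[\alpha]$. This is a
hull containing $\alpha$. Repeated use of \eqref{end} gives
\begin{equation}\label{agree}
Y_x\cap\M_\infty|\alpha_s^i=X_s\cap\M_\infty\qquad\text{whenever }s\cat i\subseteq x.
\end{equation}

\medskip\noindent\textit{Step 2: an element of $\HOD$ for each branch.}
Let $b=B\cap\alpha$ and $\Q=\M_\infty(\alpha+\omega)$. By Lemma~\ref{basic}(3),
$b\in\M_\infty$, and hence $b\in\M_\infty(\alpha+1)$. Both $b$ and $\Q$ belong to
every $Y_x$. The set $\bigcup_xY_x=\bigcup_sX_s[\alpha]$ is countable. So
Fact~\ref{analysis} provides a single pair $(\R,\Lambda)\in\cF$ such that
$\M_\infty(\R,\Lambda)=\Q$ and
\[
Y_x\cap\Q\subseteq\ran\pi^\Lambda_{\R,\infty}\qquad\text{for all }x.
\]
Let $c_x:\cP_x\to Y_x\cap\Q$ be the inverse of the transitive collapse, and put
\[
k_x=(\pi^\Lambda_{\R,\infty})^{-1}\circ c_x:\cP_x\to\R,\qquad\Phi_x=\Lambda^{k_x}.
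\]
The map $k_x$ is elementary, and $\lambda^{\R}$ is a limit. So Lemma~\ref{limits}
applies to $(\cP_x,\Phi_x)$ and its proper layer
$\cP_x^-=c_x^{-1}(\M_\infty(\alpha+1))$. Let $e_x$ be the direct limit map of that
layer, and set
\[
b_x=e_x(c_x^{-1}(b))\in\HOD .
\]

\medskip\noindent\textit{Step 3: the map $x\mapsto b_x$ is injective.}
Suppose $s\cat0\subseteq x$ and $s\cat1\subseteq y$. Let $\delta$ be the order type
of $X_s\cap\Theta$. By \eqref{agree},
\[
c_x(\delta)=\alpha_s^0,\qquad c_y(\delta)=\alpha_s^1,\qquad
\cP_x|\delta=\cP_y|\delta,
\]
and $k_x$ and $k_y$ agree on this common initial segment.

Since $\alpha_s^0,\alpha_s^1\in S$, the common initial segment is a union of
layers. On each of these layers, $\Phi_x$ and $\Phi_y$ are pullbacks of one
strategy under one map, so they coincide. By Fact~\ref{comparison}(1),
$e_x\rest\delta=e_y\rest\delta$.

Again because $\alpha_s^0,\alpha_s^1\in S$, the ordinal $\delta$ is regular and not
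measurable in both $\cP_x^-$ and $\cP_y^-$. By Lemma~\ref{limits},
\[
e_x(\delta)=\sup e_x[\delta]=\sup e_y[\delta]=e_y(\delta).
\]
Call this ordinal $\gamma$. From $\alpha_s^0\in b$ we get $\gamma\in b_x$, and from
$\alpha_s^1\notin b$ we get $\gamma\notin b_y$. Thus $b_x\ne b_y$.
\end{proof}

\section{Some remarks}

The proof in \cite{AS} begins by showing that no level of $L[\M_\mu,E_\mu]$
projects to or below $\Theta$. For this it builds a realizable iteration strategy
for countable hulls of the model, top extender included. In our proof, the fact
that $L[\M_\mu,E_\mu]$ has no subsets of $\Theta$ outside $\M^*$ is a consequence of
Lemmas~\ref{subsets} and~\ref{vopenka}.

The uniqueness lemma of \cite{AS} treats two measures that give the same premouse
$\M_\mu$. It extends the proof of \cite[Theorem 3.27]{ATHM} to a bicephalus, whose
strategy may lack hull condensation, and compares that bicephalus with itself.
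Theorem~\ref{unique} treats any two measures, and it applies the results of
\cite{ATHM} only to pullbacks of pairs in $\cF$.

Hod mice enter the perfect tree argument only to supply the maps $e_x$. It would
be interesting to know whether the derived model methods of \cite{GS} can supply
such maps instead.

\begin{question}
Does $\ADR$ imply that at most one normal $\bR$-complete measure on $\Theta$
concentrates on ordinals of countable cofinality?
\end{question}

\end{document}
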